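\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp Schatten class estimates for Toeplitz operators]{Sharp Schatten class estimates for Toeplitz operators on generalized Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Toeplitz operators on generalized Bergman spaces, with symbols in $L^p$ of the invariant measure. For every irreducible bounded symmetric domain, every parameter in the Wallach set and every $p$, we decide whether quantization maps $L^p$ into the Schatten class $S_p$, and we compute its exact norm. In higher rank a second threshold appears when $p<2$. We also find the full range of $L^p\to S_q$ estimates on the unit ball, and on all domains when $q\ge2$. On the Lie balls we find the range for all $q$, apart from one critical line.
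\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Bergman spaces}

Let $D\subset\C^d$ be an irreducible bounded symmetric domain in its circled realization, with rank $r$ and multiplicities $a$ and $b$. The basic example is the unit ball $\mathbb B^d$, for which $r=1$, $b=d-1$, and $a$ plays no role. We set
\[
d_j=1+b+a(r-j),\qquad \omega_j=(j-1)a/2,\qquad n_k=d_1+\dots+d_k,
\]
so that $n_r=d$. Let $h(z,w)$ be the Jordan determinant, which on the ball is $1-z\cdot\bar w$. The invariant measure is
\[
d\tau(z)=h(z,z)^{-d_1-1}\,dz,
\]
where $dz$ is Lebesgue measure for the inner product in which minimal tripotents have length one. The function $h(z,z)^\lambda$ is $\tau$-integrable exactly when $\lambda>d_1$. Its integral is then $1/c_\lambda$, where $c_\lambda$ is the polynomial
\begin{equation}\label{clambda}
c_\lambda=\pi^{-d}\prod_{j=1}^r\frac{\Gamma(\lambda-\omega_j)}{\Gamma(\lambda-\omega_j-d_j)}.
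\end{equation}

For $\lambda>d_1$, the kernel $h(z,w)^{-\lambda}$ reproduces the holomorphic functions in $L^2(c_\lambda h^\lambda d\tau)$. It stays positive definite well below this range. The positive values of $\lambda$ for which it is positive definite form the \textbf{Wallach set}
\[
\mathcal W=\{ka/2:1\le k\le r-1\}\cup\big((r-1)a/2,\infty\big);
\]
see \cite{VR,FK1} for these facts. For $\lambda\in\mathcal W$, the \textbf{generalized Bergman space} $H(D,\lambda)$ is the Hilbert space with this reproducing kernel. On the ball, $\mathcal W=(0,\infty)$. Inner products will be conjugate-linear in the first variable.

\subsection{Toeplitz operators}

Let $k_z\in H(D,\lambda)$ be the normalized reproducing kernel at $z$, and put $Q_\phi=\int_D\phi(z)\,|k_z\rangle\langle k_z|\,d\tau(z)$. That is,
\begin{equation}\label{form}
\ip{f_1}{Q_\phi f_2}=\int_D\overline{f_1(z)}\,\phi(z)f_2(z)\,h(z,z)^\lambda\,d\tau(z).
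\end{equation}
Following Chailuek and Hall \cite{CH}, the \textbf{Toeplitz operator} with symbol $\phi$ is $T_\phi=c_\lambda Q_\phi$. We work with $Q_\phi$, since it still carries information at the zeros of $c_\lambda$.

Write $S_q$ for the Schatten class, with $S_\infty$ the bounded operators, and $p'$ for the exponent conjugate to $p$. For $1\le p,q\le\infty$, let $N_\lambda(p,q)\in(0,\infty]$ be the best constant in
\begin{equation}\label{main}
\|Q_\phi\|_{S_q}\le N_\lambda(p,q)\,\|\phi\|_{L^p(\tau)}
\end{equation}
for bounded $\phi$ of compact support. If it is finite, truncation shows that for every $\phi\in L^p(\tau)$ the integral \eqref{form} converges absolutely and defines an operator satisfying \eqref{main}. Clearly $N_\lambda(1,q)=1$, so the case of interest is $p>1$.

The Hilbert--Schmidt theorems of \cite{CH} say that, on the ball, $T_\phi\in S_2$ if $\phi\in L^2(\tau)$ and $\lambda>d/2$, or if $\phi\in L^1(\tau)$ and $\lambda>0$. We obtain:
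\begin{itemize}
\item the value of $N_\lambda(p,p)$ for all $D$, $\lambda$ and $p$ (Theorem \ref{diag.thm});
\item the exact range in which $N_\lambda(p,q)$ is finite, if $D$ is the ball or $q\ge2$ (Theorem \ref{off.thm});
\item new obstructions for $q<2$ in higher rank (Proposition \ref{nec.prop}), which on the Lie balls determine the range up to a critical line (Theorem \ref{lie.thm}).
\end{itemize}
On the ball the answer is as follows. If $c_\lambda\ne0$ and $p>1$, then $\phi\mapsto T_\phi$ is bounded from $L^p(\tau)$ to $S_q$ if and only if $q\ge p$ and $\lambda>d/p'$. In that case
\begin{equation}\label{ball}
\|T_\phi\|_{S_p}\le\frac{\Gamma(\lambda-d/p')}{\pi^{d/p}\,|\Gamma(\lambda-d)|}\,\|\phi\|_{L^p(\tau)},
\end{equation}
and the constant is optimal.

Later work on continuing Toeplitz operators in $\lambda$, such as \cite{BEY,Bd}, centers on smooth or invariant symbols. For $\lambda>d_1$, boundedness from $L^p$ to $S_p$ is classical (see, e.g., \cite{DDO}), and Schatten class criteria up to constants are known on all homogeneous Siegel domains \cite{CP}. The range $\lambda>1/p'$ on the disk is contained in Luecking's work \cite{Lu}; see also \cite{PP}, and \cite{PPe} for the Hardy space of the ball. Thus the rank-one threshold is the expected one. For $p=2$, the constant can be read off from the spectral formula for the Berezin transform \cite{UU}. To our knowledge, the exact norm for $p\ne1,2,\infty$ and the higher-rank results for $1<q<2$ below the Bergman range are new.

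\section{$H(D,\lambda)$ in the Siegel model}\label{siegel.sec}

In this section we replace $\lambda$ by a vector parameter $s\in\R^r$. This gives up invariance under the full automorphism group, but it leaves room for interpolation without loss. The construction is standard \cite{Gi,VR}. We give the computations because the exact constants matter.

The Cayley transform identifies $D$ with a Siegel domain
\[
\{Z=(z,u)\in V_\C\times U:\ \im z-F(u,u)\in\Omega\}.
\]
Here $V$ is a simple Euclidean Jordan algebra of rank $r$, with unit $e$, cone $\Omega$ and determinant $\Delta$. The space $U$ has complex dimension $rb$, and $F$ is an $\Omega$-positive Hermitian map, linear in its first variable. The origin corresponds to $o=(ie,0)$. Put
\[
R(Z,Z')=\frac{z-\bar z'}{2i}-F(u,u'),\qquad Y=R(Z,Z),\qquad Y'=R(Z',Z').
\]
Then $d\tau$ is a constant multiple of $\Delta(Y)^{-d_1-1}\,d(\re z)\,dY\,du$. After each $k_Z$ is multiplied by a suitable unimodular constant,
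\begin{equation}\label{cayley}
\ip{k_Z}{k_{Z'}}=\Delta(Y)^{\lambda/2}\Delta(Y')^{\lambda/2}\Delta(R(Z,Z'))^{-\lambda}.
\end{equation}

Let $\Delta_1,\dots,\Delta_r=\Delta$ be the principal minors for a Jordan frame. For $s\in\C^r$ set
\[
\Delta^s=\Delta_1^{s_1-s_2}\cdots\Delta_{r-1}^{s_{r-1}-s_r}\Delta_r^{s_r},\qquad \psi^s(y)=\Delta^{-s}(y^{-1}).
\]
We identify a scalar $\lambda$ with $(\lambda,\dots,\lambda)$, write $\bd=(d_1,\dots,d_r)$, and write $s>\omega$ if $s_j>\omega_j$ for all $j$. For real $s$ define
\[
\gamma(s)=\prod_{j=1}^r\Gamma(s_j-\omega_j)\quad\text{if }s>\omega,\qquad \gamma(s)=+\infty\quad\text{otherwise}.
\]
Let $d^\times\xi$ be the suitably normalized multiple of $\Delta(\xi)^{-\dim V/r}d\xi$. Gindikin's integrals \cite[Sect.~VII.1]{FK2} read, for $y,\xi\in\Omega$,
\begin{align}
\int_\Omega e^{-(\xi|y)}\Delta^s(\xi)\,d^\times\xi&=\gamma(s)\,\psi^{-s}(y),\label{g1}\\
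\int_\Omega e^{-(\xi|y)}\psi^s(y)\,d^\times y&=\gamma(s_r,\dots,s_1)\,\Delta^{-s}(\xi),\label{g2}
\end{align}
including the divergent cases. For $s>\omega$, \eqref{g1} extends holomorphically to $y\in\Omega+iV$.

For $\xi\in\Omega$, let $\sigma_\xi$ be the probability measure on $U$ proportional to $e^{-(\xi|F(w,w))}dw$. Its normalizing factor is a constant times $\Delta(\xi)^b$. Let $\mathcal H$ be the subspace of $L^2(\Omega\times U,\,d\sigma_\xi(w)\,d^\times\xi)$ consisting of the functions that are holomorphic in $w$. For $s>\omega$ define $v_Z^s\in\mathcal H$ by
\[
v^s_Z=\psi^{s/2}(Y)\,\Delta^{s/2}(\xi)\,E_Z,\qquad E_Z(\xi,w)=\exp\Big(\xi\,\Big|\,\frac{\bar z}{2i}+F(w,u)\Big).
\]
The Fock space of $\sigma_\xi$ has reproducing kernel $e^{(\xi|F(w,u))}$. Hence \eqref{g1} gives
\begin{equation}\label{gram}
\ip{v^s_Z}{v^{s'}_{Z'}}=\gamma\Big(\frac{s+s'}2\Big)\,\psi^{s/2}(Y)\,\psi^{s'/2}(Y')\,\psi^{-(s+s')/2}(R(Z,Z')).
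\end{equation}
In particular, $\|v_Z^s\|^2=\gamma(s)$.

\begin{lemma}\label{iso.lem}
For $s>\omega$, $\nu\in\R^r$ and nonzero $f\in\mathcal H$,
\[
\int|\ip{v^s_Z}{f}|^2\,\psi^\nu(Y)\,d\tau(Z)=\pi^d\,\gamma(s+\nu-\bd)\,\|\Delta^{-\nu/2}f\|^2.
\]
\end{lemma}

\begin{proof}
By the reproducing property of the Fock space,
\[
\ip{v_Z^s}{f}=\psi^{s/2}(Y)\int_\Omega e^{i(\xi|\re z)/2}e^{-(\xi|Y+F(u,u))/2}\Delta^{s/2}(\xi)f(\xi,u)\,d^\times\xi.
\]
Apply Plancherel's theorem in $\re z$ and then integrate in $u$. Since $\dim V/r+b=d/r$ and $\dim V/r+d/r=d_1+1$, the left side of the lemma becomes
\[
C\int_\Omega\Delta^{s-d/r}(\xi)\,\|f(\xi,\cdot)\|^2_{L^2(\sigma_\xi)}\Big[\int_\Omega e^{-(\xi|Y)}\psi^{s+\nu-d/r}(Y)\,d^\times Y\Big]d^\times\xi,
\]
where $C$ depends only on $D$. By \eqref{g2} and the identity $d/r+(r-j)a/2=d_j+\omega_j$, this equals $C\gamma(s+\nu-\bd)\|\Delta^{-\nu/2}f\|^2$.

To find $C$, take $\nu=0$, $s=\lambda>d_1$ and $f=v_o^\lambda$. By \eqref{cayley} and \eqref{gram}, the left side is $\gamma(\lambda)^2/c_\lambda$. Now \eqref{clambda} gives $C=\pi^d$.
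\end{proof}

For $s>\omega$, let $G^s_\phi=\int\phi(Z)\,|v_Z^s\rangle\langle v_Z^s|\,d\tau(Z)$. Let $M_s(p,q)$ be the best constant in $\|G^s_\phi\|_{S_q}\le M_s(p,q)\|\phi\|_p$ for bounded $\phi$ of compact support. We have $G^s_\phi=B^*(\operatorname{sgn}\phi)B$, where
\[
B:\mathcal H\to L^2(\tau),\qquad Bf(Z)=|\phi(Z)|^{1/2}\ip{v^s_Z}{f}.
\]
By H\"older's inequality, $\|G^s_\phi\|_{S_q}\le\|B\|^2_{S_{2q}}=\|G^s_{|\phi|}\|_{S_q}$, so it suffices to consider $\phi\ge0$. For such $\phi$, the nonzero eigenvalues of $G_\phi^s$ are those of $BB^*$, which has kernel $\phi(Z)^{1/2}\ip{v^s_Z}{v^s_{Z'}}\phi(Z')^{1/2}$. The same remarks apply to $Q_\phi$, with $k_Z$ in place of $v_Z^s$. Comparing \eqref{cayley} with \eqref{gram}, we obtain
\begin{equation}\label{NM}
N_\lambda(p,q)=M_\lambda(p,q)/\gamma(\lambda),\qquad\lambda>(r-1)a/2.
\end{equation}

\begin{lemma}\label{interp.lem}
Let $s^0,s^1>\omega$ and $0<\theta<1$. Suppose that $p<\infty$ and
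\[
(s,1/p,1/q)=(1-\theta)(s^0,1/p_0,1/q_0)+\theta(s^1,1/p_1,1/q_1).
\]
Then $M_s(p,q)\le M_{s^0}(p_0,q_0)^{1-\theta}M_{s^1}(p_1,q_1)^\theta$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a compactly supported simple function with $\|\phi\|_p=1$. Let $\chi(\xi)$ be the indicator function of a compact subset of $\Omega$. For $0\le\re\zeta\le1$, put $s(\zeta)=(1-\zeta)s^0+\zeta s^1$ and $\alpha(\zeta)=(1-\zeta)p/p_0+\zeta p/p_1$, and define
\[
B(\zeta)f(Z)=\phi(Z)^{\alpha(\zeta)/2}\,\psi^{s(\zeta)/2}(Y)\,\ip{\chi E_Z}{\Delta^{s(\zeta)/2}\chi f}.
\]
Powers of $\phi$ are taken to be zero where $\phi=0$. This is a bounded analytic family of Hilbert--Schmidt operators.

The imaginary part of $\zeta$ changes $B(\zeta)$ only by unitary multiplication operators on the left and right. Therefore $\|B(\zeta)\|^2_{S_{2q_j}}\le M_{s^j}(p_j,q_j)$ when $\re\zeta=j\in\{0,1\}$. The three lines theorem for Schatten classes \cite[Thm.~2.9]{Si} bounds $\|B(\theta)\|^2_{S_{2q}}=\|\chi G^s_\phi\chi\|_{S_q}$ by the stated product. Now let $\chi$ increase to $1$, and approximate a general $\phi$ by simple functions.
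\end{proof}

\section{Toeplitz operators with radial symbols}\label{radial.sec}

In this section we find necessary conditions for \eqref{main} by testing it on radial symbols. The first two conditions are what the ball suggests. The others occur only in higher rank.

\begin{proposition}\label{nec.prop}
Suppose that $\lambda\in\mathcal W$, $p>1$ and $N_\lambda(p,q)<\infty$. Then $\lambda>d_1/p'$ and $q\ge p$. Moreover, for each integer $k$ with $1\le k<r$ and $ka/2\le\lambda$,
\begin{equation}\label{facet}
\frac d{p'}\le\frac{n_k}{q'}+(r-k)\Big(\lambda-\frac{ka}2\Big).
\end{equation}
\end{proposition}

We use the following facts from \cite{FK1}. The polynomials decompose into spaces $\mathcal P_\bm$, indexed by integers $m_1\ge\dots\ge m_r\ge0$, where $\mathcal P_\bm$ is homogeneous of degree $|\bm|=\sum m_j$. If $K_\bm$ is the Fischer reproducing kernel of $\mathcal P_\bm$, then
\[
h(z,w)^{-\lambda}=\sum_\bm(\lambda)_\bm K_\bm(z,w),\qquad(\lambda)_\bm=\prod_j(\lambda-\omega_j)_{m_j}.
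\]
The space $H(D,\lambda)$ is the orthogonal sum of those $\mathcal P_\bm$ with $(\lambda)_\bm>0$, and $(\lambda)_\bm K_\bm$ is the reproducing kernel of the summand. At a maximal tripotent $e$ we have $K_\bm(e,e)=\dim\mathcal P_\bm/(d/r)_\bm$. Finally, Upmeier's dimension formula \cite{Up} gives
\begin{equation}\label{dim}
\dim\mathcal P_\bm\asymp\prod_j(1+m_j)^b\prod_{i<j}(1+m_i-m_j)^a.
\end{equation}

\begin{proof}
Since $\ip{1}{Q_\phi1}=\int\phi\,h^\lambda d\tau$, we must have $h^\lambda\in L^{p'}(\tau)$. This says that $\lambda>d_1/p'$.

Let $t_1,\dots,t_r$ be the singular values of $z$, so that $h(z,z)=\prod(1-t_j^2)$. For large $L$, let $E$ be the set on which $1/L\le1-t_j^2\le2/L$ for all $j$. In polar coordinates, $dz$ has density proportional to $\prod t_j^{2b+1}\prod_{i<j}|t_i^2-t_j^2|^a$, which gives $\tau(E)\asymp L^d$. If $\Pi$ is an orthogonal projection of finite rank, then
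\[
\int_E\ip{k_z}{\Pi k_z}\,d\tau=\Tr(\Pi Q_{1_E})\le N_\lambda(p,q)\,(\rank\Pi)^{1/q'}\tau(E)^{1/p}.
\]
Thus
\begin{equation}\label{test}
L^{d/p'}\inf_{z\in E}\ip{k_z}{\Pi k_z}\lesssim(\rank\Pi)^{1/q'}.
\end{equation}

The squared norms $h(z,z)^\lambda(\lambda)_\bm K_\bm(z,z)$ of the components of $k_z$ form a probability distribution. Differentiating $\sum\rho^{|\bm|}(\lambda)_\bm K_\bm(z,z)=\prod(1-\rho t_j^2)^{-\lambda}$ at $\rho=1$, we see that the mean of $|\bm|$ is at most $\lambda rL$ when $z\in E$. Let $\Pi$ project onto the polynomials in $H(D,\lambda)$ of degree at most $2\lambda rL$. Then $\ip{k_z}{\Pi k_z}\ge1/2$ on $E$, and $\rank\Pi\lesssim L^d$. So \eqref{test} gives $q\ge p$.

For \eqref{facet}, note that
\begin{equation}\label{nk}
n_k=kd/r+k(r-k)a/2.
\end{equation}
If $\lambda>d/r$, the last term of \eqref{facet} therefore exceeds $d-n_k$, and \eqref{facet} follows from $q\ge p$.

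Suppose that $\lambda\le d/r$. Let $\Pi$ project onto the sum of the $\mathcal P_\bm$ with $m_{k+1}=0$ and $|\bm|\le L$. All of these occur in $H(D,\lambda)$, because $\lambda>\omega_k$. By \eqref{dim}, $\rank\Pi\asymp L^{n_k}$. By Stirling's formula,
\[
(\lambda)_\bm/(d/r)_\bm\asymp\prod_{j\le k}(1+m_j)^{\lambda-d/r}\gtrsim L^{k(\lambda-d/r)}.
\]
The function $K_\bm(z,z)$ is a sum of squared moduli of polynomials, and it is unchanged when the $t_j$ are multiplied by phases. Averaging over the phases shows that it is a polynomial in $t_1^2,\dots,t_r^2$ with non-negative coefficients. Hence, on $E$,
\[
K_\bm(z,z)\ge(1-2/L)^{|\bm|}K_\bm(e,e)\gtrsim K_\bm(e,e).
\]
Summing over $\bm$ and using \eqref{nk}, we obtain
\[
\ip{k_z}{\Pi k_z}\gtrsim L^{-r\lambda+k(\lambda-d/r)+n_k}=L^{-(r-k)(\lambda-ka/2)},\qquad z\in E.
\]
Now \eqref{test} gives \eqref{facet}.
\end{proof}

\section{Schatten class Toeplitz operators}\label{schatten.sec}

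\subsection{Statement of results}

We begin with equal exponents, where the answer is complete. Put
\[
\lambda_p=\max_j\Big(\omega_j+\frac{d_j}{p'}\Big)=
\begin{cases}
\dfrac{(r-1)a}2+\dfrac{1+b}{p'},&1<p\le2,\\[2mm]
\dfrac{(r-1)a+1+b}{p'},&2\le p\le\infty.
\end{cases}
\]

\begin{theorem}\label{diag.thm}
Let $D$ be any irreducible bounded symmetric domain, and let $\lambda\in\mathcal W$ and $1<p\le\infty$. Then $N_\lambda(p,p)$ is finite if and only if $\lambda>\lambda_p$. In that case
\[
N_\lambda(p,p)=\pi^{d/p'}\prod_{j=1}^r\frac{\Gamma(\lambda-\omega_j-d_j/p')}{\Gamma(\lambda-\omega_j)}.
\]
\end{theorem}

The norm of the map $\phi\mapsto T_\phi$ is $|c_\lambda|$ times this number, which on the ball gives \eqref{ball}. We next allow the two exponents to differ.

\begin{theorem}\label{off.thm}
Let $\lambda\in\mathcal W$, $1<p\le\infty$ and $1\le q\le\infty$. Suppose that $D$ is the unit ball or that $q\ge2$. Then $N_\lambda(p,q)$ is finite if and only if $q\ge p$ and $\lambda>d_1/p'$.
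\end{theorem}

For $q<2$ in higher rank, the conditions \eqref{facet} come into play. We show that they are sharp on the \textbf{Lie balls}, the domains with $r=2$, $b=0$ and $a=d-2\ge1$.

\begin{theorem}\label{lie.thm}
Let $D$ be the Lie ball of dimension $d\ge3$. Let $\lambda\in\mathcal W=[(d-2)/2,\infty)$ and $1<p\le q<2$. Then $N_\lambda(p,q)$ is finite if
\begin{equation}\label{liecond}
\lambda>\frac{d-1}{p'}\qquad\text{and}\qquad\frac d{p'}<\frac{d-1}{q'}+\lambda-\frac{d-2}2.
\end{equation}
It is infinite if the first inequality fails or if the second is strictly reversed.
\end{theorem}

\subsection{Discussion}

Theorem \ref{diag.thm} says something new even for ordinary Bergman spaces. For $\lambda>d_1$, the classical Berezin--Lieb estimate is $\|T_\phi\|_{S_p}\le c_\lambda^{1/p}\|\phi\|_p$. Since $\Gamma$ is strictly log-convex, our constant is strictly smaller for every $1<p<\infty$. By duality, $N_\lambda(p,p)$ is also the best constant in
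\[
\big\|\ip{k_z}{Ak_z}\big\|_{L^{p'}(\tau)}\le N_\lambda(p,p)\,\|A\|_{S_{p'}}.
\]

In \cite{CH}, the restriction $\lambda>d/2$ is explained by the requirement that $h^\lambda\in L^2(\tau)$. One might therefore expect that $h^\lambda\in L^{p'}(\tau)$ always governs the estimate from $L^p$ to $S_p$. This is false on every domain of rank at least two, for every $1<p<2$, because then $\lambda_p>d_1/p'$. At the points $ka/2$ with $k<r$, the estimate holds only for $p=1$. As an example, take the Lie ball of dimension four with $\lambda=1$, the space associated with the wave equation. Then $\phi\mapsto Q_\phi$ maps $L^{4/3}$ into $S_q$ for $q>3/2$, but not for $q<3/2$.

Some questions remain open here. For $1<p<q<2$ in higher rank, we do not know whether the conditions of Proposition \ref{nec.prop}, with \eqref{facet} made strict, are sufficient beyond the Lie balls. On the Lie balls, we do not decide the case of equality in the second condition of \eqref{liecond} when $p<q$. Nor do we compute $N_\lambda(p,q)$ for $q>p>1$. For $q=\infty$ this is a problem of Wehrl type; see \cite{Ku,Ka} for the Bergman range on the ball.

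The upper bound in Theorem \ref{diag.thm} is an inequality of Young type on a non-unimodular group. Interpolation with powers of the modular function goes back at least to Klein and Russo \cite{KR}, and general operator inequalities involving the Duflo--Moore operator appear in \cite{Ha,EW}. The lower bound adapts the amenability argument behind Herz's principle \cite{He}. The use of an analytic family with a Hilbert--Schmidt endpoint in Theorem \ref{lie.thm} follows Frank and Sabin \cite{FS}.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{diag.thm}]
If $\lambda=ka/2$ with $1\le k<r$, then \eqref{facet} with $q=p$ would give $d\le n_k$, which is false. So $N_\lambda(p,p)=\infty$ at these points, all of which lie below $\lambda_p$. By \eqref{NM}, it remains to prove that
\begin{equation}\label{vector}
M_s(p,p)=\pi^{d/p'}\gamma(s-\bd/p')
\end{equation}
for all $s>\omega$ and $1\le p\le\infty$, the value $+\infty$ included.

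\textit{Upper bound.} For $\phi\ge0$ we have $\Tr G^s_\phi=\gamma(s)\|\phi\|_1$, so $M_s(1,1)=\gamma(s)$. Lemma \ref{iso.lem} with $\nu=0$ gives $M_s(\infty,\infty)\le\pi^d\gamma(s-\bd)$. Now let $1<p<\infty$ and $s-\bd/p'>\omega$. Apply Lemma \ref{interp.lem} with
\[
\theta=1/p',\qquad s^0=s-\bd/p',\quad p_0=q_0=1,\qquad s^1=s+\bd/p,\quad p_1=q_1=\infty.
\]
Since $s^1-\bd=s^0$, the result is
\[
M_s(p,p)\le\gamma(s^0)^{1/p}\big(\pi^d\gamma(s^0)\big)^{1/p'}=\pi^{d/p'}\gamma(s-\bd/p').
\]

\textit{Lower bound.} Fix an auxiliary vector $s'$ with $s'-\bd>\omega$, and put
\[
\mathcal K(Z,Z')=|\ip{v^s_Z}{v^{s'}_{Z'}}|^2.
\]
Let $\phi,\phi'\ge0$ be bounded and compactly supported, with $\|\phi\|_p=\|\phi'\|_{p'}=1$. H\"older's inequality and the upper bound for $s'$ give
\begin{equation}\label{pair}
\iint\mathcal K(Z,Z')\phi(Z)\phi'(Z')\,d\tau\,d\tau=\Tr(G^s_\phi G^{s'}_{\phi'})\le M_s(p,p)\,\pi^{d/p}\gamma(s'-\bd/p).
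\end{equation}
Also, Lemma \ref{iso.lem} with $f=v_o^{s'}$, together with \eqref{g1}, gives
\begin{equation}\label{eigen}
\int\mathcal K(Z,o)\,\psi^\nu(Y)\,d\tau(Z)=\pi^d\gamma(s+\nu-\bd)\,\gamma(s'-\nu).
\end{equation}

The Iwasawa group $\mathcal S=AN$ acts simply transitively on the Siegel domain by affine maps. Each $g\in\mathcal S$ satisfies $R(gZ,gZ')=t_gR(Z,Z')$, where $t_g$ is linear and $\psi^\nu(t_gy)=\psi^\nu(t_ge)\psi^\nu(y)$; see \cite{VR}. By \eqref{gram}, $\mathcal K$ is $\mathcal S$-invariant. Identify $g$ with $g\cdot o$. Then $\tau$ is a left Haar measure, and the functions $\psi^\nu(Y)$, $\nu\in\R^r$, are the positive characters of $\mathcal S$. Let $\delta$ be the character for which $d\tau_R=\delta\,d\tau$ is a right Haar measure.

We claim that $\delta=\psi^\bd(Y)$. Write $\delta=\psi^\nu(Y)$, and apply the inversion formula $\int f(g^{-1})\,d\tau=\int f\delta\,d\tau$ to $f(g)=\mathcal K(g,o)$. Here $f(g^{-1})=\mathcal K(o,g)$. Using \eqref{eigen} on the right, and the same formula with $s$ and $s'$ exchanged on the left, we get
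\[
\gamma(s'-\bd)\gamma(s)=\gamma(s+\nu-\bd)\gamma(s'-\nu)
\]
for all large vectors $s$ and $s'$. Thus $\gamma(s+\nu-\bd)/\gamma(s)$ is independent of $s$, and Stirling's formula forces $\nu=\bd$.

Since $\mathcal S$ is solvable, it is amenable. So there are compact sets $E_n$ of positive measure with $\tau_R(E_n\cap E_ng^{-1})/\tau_R(E_n)\to1$ for every $g$ (see \cite[Chap.~4]{Pa}). Choose
\[
\phi=1_{E_n}\big(\delta/\tau_R(E_n)\big)^{1/p},\qquad\phi'=1_{E_n}\big(\delta/\tau_R(E_n)\big)^{1/p'}.
\]
After the substitution $Z=Z'g$, the left side of \eqref{pair} becomes
\[
\int\mathcal K(g,o)\,\delta(g)^{1/p}\,\frac{\tau_R(E_n\cap E_ng^{-1})}{\tau_R(E_n)}\,d\tau(g).
\]
By Fatou's lemma and \eqref{eigen} with $\nu=\bd/p$, its lower limit is at least
\[
\pi^d\gamma(s-\bd/p')\,\gamma(s'-\bd/p).
\]
Canceling the finite factor $\pi^{d/p}\gamma(s'-\bd/p)$ in \eqref{pair} proves \eqref{vector}.
\end{proof}

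For the remaining theorems we use the Berezin kernel
\[
\mathcal B_\mu(z,w)=\Big[\frac{h(z,z)h(w,w)}{|h(z,w)|^2}\Big]^\mu.
\]
For $\lambda\in\mathcal W$ and $\phi\ge0$, we have $\|Q_\phi\|_{S_2}^2=\iint\mathcal B_\lambda(z,w)\phi(z)\phi(w)\,d\tau\,d\tau$. The next estimate is a case of the Kunze--Stein phenomenon.

\begin{lemma}\label{ks.lem}
If $1<p\le2$ and $\mu>d_1/p'$, then for all $\phi\ge0$,
\[
\iint\mathcal B_\mu(z,w)\phi(z)\phi(w)\,d\tau\,d\tau\le C\|\phi\|_p^2.
\]
\end{lemma}

\begin{proof}
For $p=2$ this is Theorem \ref{diag.thm}, since $\lambda_2=d_1/2$. For $p<2$, put $\theta=2/p'$ and $\Phi(z,w)=\phi(z)\phi(w)$. Then
\[
\mathcal B_\mu\Phi=(\mathcal B_{\mu/\theta}\Phi^{p/2})^\theta(\Phi^p)^{1-\theta},\qquad\mu/\theta>d_1/2.
\]
Apply H\"older's inequality and the case $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{off.thm}]
Necessity is part of Proposition \ref{nec.prop}. If $r=1$ or $p\ge2$, then $\lambda_p=d_1/p'$, and sufficiency follows from Theorem \ref{diag.thm} because $S_p\subset S_q$. In the remaining case $p<2\le q$, Lemma \ref{ks.lem} shows that $N_\lambda(p,q)\le N_\lambda(p,2)<\infty$.
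\end{proof}

We turn to the Lie ball. Here $U=\{0\}$ and $V=\R\times\R^a\times\R$, with
\[
\Delta(y)=y_1y_2-y_0\cdot y_0,\qquad\psi^s(y)=(\Delta(y)/y_2)^{s_1}y_2^{s_2}.
\]
The dot product is bilinear. Write $Z=(z_1,z_0,z_2)$ as
\[
z_2=\zeta,\qquad z_0=\alpha+\zeta\beta,\qquad z_1=t+i\eta+\beta\cdot z_0,
\]
where $\im\zeta>0$, $\eta>0$, $t\in\R$ and $\alpha,\beta\in\R^a$. Then $\Delta(Y)=\eta\im\zeta$. Up to a constant,
\[
d\tau=d\tau_1(\zeta)\;\eta^{-d}d\eta\;d\alpha\,d\beta\,dt,
\]
where $\tau_1$ is the hyperbolic measure on the upper half-plane.

Put $A=\alpha-\alpha'$ and $B=\beta-\beta'$. Expanding the Schur complement $X=\Delta(Z-\bar Z')/(\zeta-\bar\zeta')$ gives
\begin{equation}\label{schur}
X=t-t'+\alpha'\cdot\beta-\alpha\cdot\beta'+i(\eta+\eta')-\frac{(A+\zeta B)\cdot(A+\bar\zeta'B)}{\zeta-\bar\zeta'}.
\end{equation}
Let $L=|\zeta-\bar\zeta'|/(\im\zeta\,\im\zeta')^{1/2}\ge2$. By \eqref{gram}, $|\ip{v^s_Z}{v^s_{Z'}}|^2=\gamma(s)^2\,\mathcal B_s(Z,Z')$, where
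\[
\mathcal B_s(Z,Z')=\Big(\frac{4\eta\eta'}{|X|^2}\Big)^{s_1}\Big(\frac4{L^2}\Big)^{s_2}.
\]
Both bases are at most one, so $\mathcal B_s$ decreases in each $s_j$. The next lemma improves on Lemma \ref{ks.lem} by letting $s_2$ fall below $(d-1)/p'$.

\begin{lemma}\label{radon.lem}
Let $1<p\le2$ and $x=1/p'$. Suppose that
\[
s_1>(d-1)x,\qquad s_2>\max\big(dx/2,\ dx-1/2\big).
\]
Then $\iint\mathcal B_s(Z,Z')\phi(Z)\phi(Z')\,d\tau\,d\tau\le C\|\phi\|_p^2$ for all $\phi\ge0$.
\end{lemma}

\begin{proof}
Fix $\zeta,\zeta',\eta,\eta'$ for the moment. Formula \eqref{schur} is unchanged when an element of $SL(2,\R)$ acts on $\zeta,\zeta'$ by a M\"obius map and on $(\alpha,\beta),(\alpha',\beta')$ by the corresponding unimodular linear map. We may therefore assume that $\zeta=i\rho$ and $\zeta'=i/\rho$ with $\rho\ge1$, so that $L=\rho+1/\rho$. With $T=t-\alpha\cdot\beta$ and $T'=t'+\alpha'\cdot\beta'$, we find
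\[
X=T-T'+2\alpha'\cdot\beta+\frac{2A\cdot B}{\rho L}+i\Big(\eta+\eta'+\frac{|A|^2+|B|^2}L\Big).
\]
Thus $|X|\le\mu$ implies
\begin{equation}\label{box}
|A|,\,|B|\le\ell:=(\mu L)^{1/2},\qquad|T-T'+2\alpha'\cdot\beta|\le2\mu.
\end{equation}

For non-negative functions $f,f'$ on $\R^{2a+1}$, let $J(f,f')$ be the integral of $f(\alpha,\beta,T)f'(\alpha',\beta',T')$ over the set \eqref{box}. We claim that, for $0\le x\le1/2$,
\begin{equation}\label{J}
J(f,f')\le C\mu^{2(d-1)x}L^{\kappa}\,\|f\|_p\|f'\|_p,\qquad\kappa=\max\big(ax,\ 2(d-1)x-1\big).
\end{equation}
The exponent $\kappa$ is affine on $[0,1/d]$ and on $[1/d,1/2]$. By the Riesz--Thorin theorem it is enough to check three values of $x$. The case $x=0$ is trivial. For $x=1/2$, Schur's test gives the bound $C\ell^{2a}\mu=C\mu^{d-1}L^a$, as required.

For $x=1/d$ we use the Radon transform inequality on $\R^{a+1}=\R^{d-1}$:
\begin{equation}\label{radon}
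\int F(\beta,T)F'(\alpha',T+2\alpha'\cdot\beta)\,d\alpha'\,d\beta\,dT\le C\|F\|_{d/(d-1)}\|F'\|_{d/(d-1)}.
\end{equation}
Since $2\alpha'\cdot\beta=|\alpha'|^2+|\beta|^2-|\alpha'-\beta|^2$, this is the known fact that convolution with the paraboloid measure maps $L^{(n+1)/n}(\R^n)$ to $L^{n+1}(\R^n)$, here with $n=d-1$. (See \cite{Li}, extended to the whole paraboloid by scaling, and \cite{OS}.)

Partition the $(\alpha,\beta)$-space into cubes of side $\ell$. If $f$ and $f'$ are each supported over a single cube, put $F=\int f\,d\alpha$ and $F'=\int f'\,d\beta'$. By H\"older's inequality, $\|F\|_p\le\ell^{ax}\|f\|_p$, and likewise for $F'$. Applying \eqref{radon} to translates of $F'$, we obtain
\[
J(f,f')\le C\mu\,\ell^{2a/d}\|f\|_p\|f'\|_p=C\mu^{2(d-1)/d}L^{a/d}\|f\|_p\|f'\|_p.
\]
Each cube interacts with a bounded number of others, and $p\le2$, so we may sum over the cubes. This proves \eqref{J}.

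Since $|X|\ge\eta+\eta'$, we have
\[
|X|^{-2s_1}\le C\sum_{j\ge0}\mu_j^{-2s_1}1_{\{|X|\le\mu_j\}},\qquad\mu_j=2^j(\eta+\eta').
\]
As $\sigma:=s_1-(d-1)x$ is positive, the bounds \eqref{J} may be summed over $j$. Put
\[
\Phi(\zeta,\eta)=\eta^{-(d-1)/p}\,\|\phi(\zeta,\eta,\cdot)\|_{L^p(d\alpha\,d\beta\,dt)}.
\]
The norm of $\Phi$ in $L^p(d\tau_1\,d\eta/\eta)$ is a constant times $\|\phi\|_p$. The integral in the lemma is at most a constant times
\[
\int\Big(\frac4{L^2}\Big)^{s_2-\kappa/2}\Big(\frac{\eta\eta'}{(\eta+\eta')^2}\Big)^\sigma\Phi(\zeta,\eta)\Phi(\zeta',\eta')\,\frac{d\eta}\eta\frac{d\eta'}{\eta'}\,d\tau_1(\zeta)\,d\tau_1(\zeta').
\]
The second factor is a bounded, integrable convolution kernel on the multiplicative group $(0,\infty)$, so it maps $L^p$ to $L^{p'}$. The first factor is the Berezin kernel of the disk with exponent $s_2-\kappa/2$. Our hypothesis on $s_2$ says exactly that this exponent exceeds $x$. Lemma \ref{ks.lem} for the disk completes the proof.
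\end{proof}

\begin{proof}[Proof of Theorem \ref{lie.thm}]
The negative statements follow from Proposition \ref{nec.prop} with $k=1$. Assume \eqref{liecond}, and put
\[
u=\lambda-a/2\ge0,\qquad\theta=2/q'\in(0,1),\qquad x=1/(\theta p')\le1/2.
\]
Let $p_1$ satisfy $1/p_1'=x$. For a small $\varepsilon>0$ define
\[
s^0=\Big(\varepsilon,\ \frac a2+\varepsilon u\Big),\qquad s^1=\Big(\frac{\lambda-(1-\theta)\varepsilon}\theta,\ \frac a2+\frac{1-(1-\theta)\varepsilon}\theta\,u\Big).
\]
Then $(1-\theta)s^0+\theta s^1=(\lambda,\lambda)$.

For small $\varepsilon$, the two inequalities in \eqref{liecond} give $s_1^1>(d-1)x$ and $s_2^1>dx-1/2$, respectively. We also have $s_2^1>dx/2$. If $x\ge1/d$, this follows from the preceding inequality; otherwise it follows from $s_2^1\ge a/2\ge1/2$. So Lemma \ref{radon.lem} applies to $s^1$ and $p_1$.

If $u>0$, then $s^0,s^1>\omega$, and that lemma gives $M_{s^1}(p_1,2)\le C\gamma(s^1)$. Interpolating with $M_{s^0}(1,1)=\gamma(s^0)$ by Lemma \ref{interp.lem}, and using \eqref{NM}, we obtain
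\begin{equation}\label{final}
N_\lambda(p,q)\le C^\theta\,\frac{\gamma(s^0)^{1-\theta}\gamma(s^1)^\theta}{\gamma(\lambda)}<\infty.
\end{equation}

If $u=0$, apply \eqref{final} to parameters $\lambda'$ decreasing to $a/2$, with $\varepsilon$ fixed. The constant $C$ is uniform, because $\mathcal B_s$ decreases in $s$. Each of $\gamma(s^0)$, $\gamma(s^1)$ and $\gamma(\lambda')$ has a simple pole at $\lambda'=a/2$, so the quotient in \eqref{final} stays bounded. Now fix a bounded $\phi\ge0$ of compact support. The operator on $L^2(\tau)$ with kernel $\phi(z)^{1/2}\ip{k_z}{k_w}\phi(w)^{1/2}$ has the same $S_q$ norm as $Q_\phi$, and it depends continuously on $\lambda'$ in the Hilbert--Schmidt norm. By lower semicontinuity of the $S_q$ norm, the estimate persists at $\lambda'=a/2$.
\end{proof}

\end{document}
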